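\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Aiston's power sum formula from two companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aiston proved that, in the Homfly skein of the annulus, $[m]$ times the $m$th
power sum is a sum of $m$ simple closed braids. We give a short proof from the
definitions. Adding a positive or a negative crossing acts as a companion matrix
$M_+$ or $M_-$, and $M_+-M_-$ has rank one. Aiston's formula is the trace of the
telescoping expansion of $M_+^m-M_-^m$, with one braid for each term.
\end{abstract}

\section{The theorem}

Put $z=s-s^{-1}$ and $[k]=(s^k-s^{-k})/z$. As in \cite{A}, let $\Lambda$ be
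$\mathbb Q[x^{\pm1},v^{\pm1},s^{\pm1}]$ with $[k]$ inverted for all $k\ge1$.
It will not matter whether $z$ is also inverted.

The Hecke algebra $H_n$ is the group algebra over $\Lambda$ of the $n$-string
braid group, modulo $x^{-1}\sigma_i-x\sigma_i^{-1}=z$. We write
\[
 g_i=x^{-1}\sigma_i,\qquad\text{so that}\qquad g_i-g_i^{-1}=z .
\]
For $k\le n$, an element of $H_k$ is regarded as an element of $H_n$ on the
first $k$ strings.

Let $\mathcal C$ be the framed Homfly skein of the annulus. It is a commutative
$\Lambda$-algebra, whose product places one annulus inside another. Closing
braids around the annulus gives linear maps $\cl{\ }_n\colon H_n\to\mathcal C$.
We use just two properties of these maps:
\begin{equation}\label{closure}
 \cl{ab}_n=\cl{ba}_n,\qquad
 \cl{a\otimes b}_{k+r}=\cl{a}_k\,\cl{b}_r ,
\end{equation}
where $\otimes$ places braids side by side. The first holds because a braid can
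be slid around the annulus. The second is the definition of the product.

Let $\tau_i=(i\ \,i{+}1)$. If $\pi\in S_k$ has reduced expression
$\tau_{i_1}\cdots\tau_{i_\ell}$, put $\ell(\pi)=\ell$ and
$g_\pi=g_{i_1}\cdots g_{i_\ell}$. This is $x^{-\ell(\pi)}$ times the positive
permutation braid of $\pi$. The antisymmetrizer $f_k\in H_k$ is defined by
\[
 b_k=\sum_{\pi\in S_k}(-s)^{-\ell(\pi)}g_\pi,\qquad
 \alpha_k=\prod_{j=1}^k s^{1-j}[j],\qquad f_k=b_k/\alpha_k .
\]
Its closure is the element called $Q_{k,1}$ in \cite{A}. Aiston's map is the
$\Lambda$-algebra homomorphism
\[
 \theta\colon\Lambda[c_1,c_2,\dots]\longrightarrow\mathcal C,\qquad
 \theta(c_k)=\cl{f_k}_k .
\]
The indeterminate $c_k$ stands for the $k$th exterior power of the fundamental
representation. The Adams operation $\psi_m(c_1)$ is Newton's polynomial in
$c_1,\dots,c_m$. That is, if we identify $c_1,\dots,c_m$ with the elementary
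symmetric polynomials in indeterminates $y_1,\dots,y_m$, then
\[
 \psi_m(c_1)=y_1^m+\dots+y_m^m .
\]
Finally, Aiston's closed braids with $i$ positive and $j$ negative crossings,
written as words as in \cite{M2}, are
\[
 A_{i,j}=\cl{\sigma_{i+j}^{-1}\cdots\sigma_{i+1}^{-1}\,
             \sigma_i\cdots\sigma_1}_{i+j+1}\qquad(i,j\ge0).
\]

\begin{theorem}[Aiston \cite{A}]
For every $m\ge1$,
\[
 P_m:=\sum_{i=0}^{m-1}x^{m-1-2i}A_{i,m-1-i}\;=\;[m]\,\theta(\psi_m(c_1)).
\]
\end{theorem}

\section{Earlier proofs, and what is new}

Aiston's proof uses the idempotents of hook diagrams, their relation to
$U_q(sl(N))$ invariants, their framing factors, and the cabling formula of
Rosso--Jones and Strickland.

The simplest earlier proof we know is Morton's, which avoids quantum groups. It
has two stages. Let $h_k$ be the closure of the symmetrizer of $H_k$, and put
\[
 H(t)=\sum_{k\ge0}h_kt^k,\qquad
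 A(t)=1+z\sum_{m\ge1}A_{m-1,0}\,t^m,\qquad
 \bar A(t)=1-z\sum_{m\ge1}A_{0,m-1}\,t^m .
\]
The first stage \cite[Theorem 3.6]{M1} proves $A(t)=H(st)/H(s^{-1}t)$. It starts
from the standard recursion for the symmetrizer. It then uses an auxiliary skein
algebra of the annulus with two boundary points, two actions of $\mathcal C$ on
that algebra, wiring maps into and out of it, and the mirror map. The second
stage \cite[Theorem 3]{M2} uses a crossing-change relation among the $A_{i,j}$ to
prove $A(t)\bar A(t)=1$, and a summation by parts to identify $zP_m$ with a
coefficient of $A'(t)\bar A(t)$. Taking logarithms in the first stage finishes
the proof. Morton and Manch\'on \cite{MM} follow the same route.

A related result is due to Gorsky and Wedrich \cite[\S2.3]{GW}. They identify the
closure of every braid $\sigma_{m-1}^{\pm1}\cdots\sigma_1^{\pm1}$ with a
plethystically transformed ribbon Schur function, up to a scalar. Their argument
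takes the positive braid as its base case, which they obtain from known values of
the irreducible characters of $H_m$.

\medskip\noindent\textbf{What is new.}
Like Morton, we start from the standard recursion, here for the antisymmetrizer.
We prove it in Lemma~\ref{rec}. The new observation is Lemma~\ref{mat}: after
closure, this recursion says that a crossing of either sign acts as a companion
matrix. The theorem then follows from one trace computation, which replaces both
stages above. The proof needs no auxiliary skein, mirror map, generating series,
relation among the $A_{i,j}$, representation theory, or basis of $\mathcal C$.
It also explains why there are $m$ braids, and it gives a formula of the same kind
for every ordering of the $m$ factors of $M_+^m$ (Section~\ref{more}).

Two ingredients have precedents. Moving an antisymmetrizer around a trace, past a
chain of positive crossings, is the step by which Isaev, Ogievetsky and Pyatov
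\cite{IOP} prove their Cayley--Hamilton--Newton identities for quantum matrices.
Pairs of companion matrices differing in rank one are familiar from Levelt's
description of hypergeometric monodromy; see \cite{BH}. We use no result from
either source.

\section{The proof}

Signs $\eps=\pm$ are identified with $\pm1$.

\begin{lemma}\label{rec}
For $k\ge1$ we have $f_k^2=f_k$ and, for either sign $\eps$,
\begin{equation}\label{recursion}
 [k]\,f_k\,g_k^{\eps}f_k=s^{\eps k}f_k-[k+1]\,f_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i<k$. Pairing $\pi$ with $\tau_i\pi$, or with $\pi\tau_i$, shows that
$1-s^{-1}g_i$ is both a left and a right factor of $b_k$. The quadratic relation
says $(g_i+s^{-1})(1-s^{-1}g_i)=0$. Hence
\begin{equation}\label{absorb}
 g_if_k=f_kg_i=-s^{-1}f_k\qquad(i<k).
\end{equation}
Each element of $S_{k+1}$ is uniquely $\pi\,\tau_k\tau_{k-1}\cdots\tau_{k-j+1}$
with $\pi\in S_k$ and $0\le j\le k$, and its length is $\ell(\pi)+j$. By
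induction $\sum_{\pi\in S_k}s^{-2\ell(\pi)}=\alpha_k$, so \eqref{absorb} gives
$f_nf_k=f_n$ for all $n\ge k$. The same decomposition and \eqref{absorb} now give
\begin{align*}
 b_{k+1}=b_{k+1}f_k
 &=b_k\Bigl(1+\sum_{j=1}^k(-s)^{-j}g_kg_{k-1}\cdots g_{k-j+1}\Bigr)f_k\\
 &=b_k\Bigl(1-\sum_{j=1}^ks^{1-2j}g_k\Bigr)f_k
  \;=\;b_k\bigl(1-s^{-k}[k]\,g_k\bigr)f_k .
\end{align*}
Dividing by $s^{-k}\alpha_k=\alpha_{k+1}/[k+1]$ gives \eqref{recursion} for
$\eps=+$. The case $\eps=-$ follows from $g_k^{-1}=g_k-z$ and $s^k-z[k]=s^{-k}$.
\end{proof}

Fix $m\ge1$. Define two $m\times m$ companion matrices and a vector over
$\Lambda[c_1,\dots,c_m]$:
\[
 M_\pm=\begin{pmatrix}
 s^{\pm1}c_1&-1&0&\cdots&0\\
 s^{\pm2}c_2&0&-1&\cdots&0\\
 \vdots&\vdots&&\ddots&\\
 s^{\pm(m-1)}c_{m-1}&0&0&\cdots&-1\\
 s^{\pm m}c_m&0&0&\cdots&0
 \end{pmatrix},\qquad
 u=\begin{pmatrix}{[1]}c_1\\ {[2]}c_2\\ \vdots\\ {[m]}c_m\end{pmatrix}.
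\]
A subscript $k$ on a vector denotes its $k$th entry.

\begin{lemma}\label{mat}
Let $k\ge1$ and $r\ge0$ with $k+r\le m$. For any signs $\eps_1,\dots,\eps_r$,
\[
 [k]\,\cl{g_{k+r-1}^{\eps_r}\cdots g_{k+1}^{\eps_2}\,g_k^{\eps_1}f_k}_{k+r}
 =\theta\bigl((M_{\eps_1}M_{\eps_2}\cdots M_{\eps_r}u)_k\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is the definition of $\theta$. For
$r\ge1$ put
\[
 w=g_{k+r-1}^{\eps_r}\cdots g_{k+1}^{\eps_2},\qquad
 w'=g_{r-1}^{\eps_r}\cdots g_1^{\eps_2}\in H_r,\qquad
 u'=M_{\eps_2}\cdots M_{\eps_r}u .
\]
The word $w$ is $w'$ placed on the last $r$ of the $k+r$ strings, so
$wf_k=f_kw=f_k\otimes w'$. By \eqref{closure} and $f_k^2=f_k$, the elements
$wf_kg_k^{\eps_1}f_k$ and $wg_k^{\eps_1}f_k$ therefore have the same closure.
Multiply \eqref{recursion} on the left by $w$ and close:
\begin{align*}
 [k]\,\cl{wg_k^{\eps_1}f_k}_{k+r}
 &=s^{\eps_1k}\cl{f_k}_k\,\cl{w'}_r-[k+1]\,\cl{wf_{k+1}}_{k+r}\\
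 &=\theta\bigl(s^{\eps_1k}c_k\,u'_1-u'_{k+1}\bigr)
 \;=\;\theta\bigl((M_{\eps_1}u')_k\bigr).
\end{align*}
The second equality is the induction hypothesis for the entries $1$ and $k+1$ of
$u'$; note that $f_1=1$ and $k+1\le m$.
\end{proof}

\begin{proof}[Proof of the theorem]
Work in the integral domain $\Lambda[y_1,\dots,y_m]$, which contains
$\Lambda[c_1,\dots,c_m]$. Expansion along the first column gives
\[
 \det(tI-M_\pm)=t^m+\sum_{k=1}^m(-1)^ks^{\pm k}c_k\,t^{m-k}
 =\prod_{i=1}^m(t-s^{\pm1}y_i).
\]
So $M_\pm$ has eigenvalues $s^{\pm1}y_i$, and $\tr M_\pm^m=s^{\pm m}\psi_m(c_1)$.
The two matrices differ only in the first column: $M_+-M_-=z\,ue$, where $e$ is
the row vector $(1,0,\dots,0)$. Therefore
\begin{align*}
 z[m]\,\psi_m(c_1)=\tr\bigl(M_+^m-M_-^m\bigr)
 &=\sum_{i+j=m-1}\tr\bigl(M_-^j(M_+-M_-)M_+^i\bigr)\\
 &=z\sum_{i+j=m-1}\bigl(M_+^iM_-^ju\bigr)_1 .
\end{align*}
Cancel $z$ in this polynomial identity, and then apply $\theta$. By
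Lemma~\ref{mat} with $k=1$ and $r=m-1$, the term indexed by $(i,j)$ becomes
\[
 \cl{g_{m-1}^{-1}\cdots g_{i+1}^{-1}\,g_i\cdots g_1}_m
 =x^{j-i}A_{i,j}=x^{m-1-2i}A_{i,m-1-i}.\qedhere
\]
\end{proof}

\noindent\textbf{Example.} For $m=3$, Lemma~\ref{mat} gives
\begin{align*}
 x^{-2}A_{2,0}&=\theta\bigl(s^2c_1^3-(2s^2+1)c_1c_2+[3]c_3\bigr),\\
 A_{1,1}&=\theta\bigl(c_1^3-[3]c_1c_2+[3]c_3\bigr),\\
 x^{2}A_{0,2}&=\theta\bigl(s^{-2}c_1^3-(2s^{-2}+1)c_1c_2+[3]c_3\bigr).
\end{align*}
The sum is $[3]\,\theta(c_1^3-3c_1c_2+3c_3)=[3]\,\theta(\psi_3(c_1))$.

\section{Complements}\label{more}

Nothing in this section is needed for the theorem.

\paragraph{Other sums of $m$ braids.}
The proof changes the factors of $M_+^m$ into $M_-$ from left to right. Any other
order works as well.

\begin{corollary}
Let $\rho\colon\mathbb Z/m\to\{1,\dots,m\}$ be a bijection. For
$a\in\mathbb Z/m$ and $1\le i<m$, let $\eps(a,i)$ be the sign of
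$\rho(a+i)-\rho(a)$. Then
\[
 \sum_{a\in\mathbb Z/m}\cl{g_{m-1}^{\eps(a,m-1)}\cdots g_1^{\eps(a,1)}}_m
 =[m]\,\theta(\psi_m(c_1)).
\]
\end{corollary}

\begin{proof}
Index the factors of $M_+^m$ cyclically, and change factor $a$ to $M_-$ at time
$\rho(a)$. At that time factor $a+i$ is $M_{\eps(a,i)}$. By cyclicity, the trace
drops by $z\,(M_{\eps(a,1)}\cdots M_{\eps(a,m-1)}u)_1$. The total drop is
$z[m]\psi_m(c_1)$. Cancel $z$ and apply Lemma~\ref{mat}.
\end{proof}

Aiston's formula is the case $\rho=(1,2,\dots,m)$. For $\rho=(1,3,2,4)$ the four
sign patterns are $(+,+,+)$, $(-,+,-)$, $(+,-,+)$ and $(-,-,-)$.

\paragraph{Rows instead of columns.}
Morton defines the power sums through the closed symmetrizers $h_k$. Our proof
gives his form of the theorem too. Put $E(t)=1+\sum_{k\ge1}\cl{f_k}_kt^k$. By the
expansion of $\log\prod_i(1+y_it)$, the theorem says
\[
 \log E(t)=\sum_{m\ge1}(-1)^{m-1}\frac{P_m}{m[m]}\,t^m .
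\]
The proof applies verbatim with $-s^{-1}$ in place of $s$. This leaves $z$ and
$P_m$ unchanged, turns $f_k$ into the symmetrizer, and multiplies $[m]$ by
$(-1)^{m-1}$. Thus $\log H(t)=\sum_{m\ge1}P_mt^m/(m[m])$, which is
\cite[Theorem 3]{M2}. Comparing the two expansions recovers Aiston's identity
$E(-t)H(t)=1$.

\paragraph{The map $\theta$ is an isomorphism onto $\mathcal C^+$.}
Turaev \cite{T} proved that the subalgebra $\mathcal C^+\subset\mathcal C$ spanned
by closed braids is the polynomial algebra on the $A_{m-1,0}$, $m\ge1$. By
Lemma~\ref{mat}, $x^{1-m}A_{m-1,0}=\theta(q_m)$ with $q_m=(M_+^{m-1}u)_1$.
Induction on $r$ shows that, for $k+r\le m$, the entry $(M_+^ru)_k$ is
$(-1)^r[k+r]c_{k+r}$ plus a polynomial in $c_1,\dots,c_{k+r-1}$. Since $[m]$ is
invertible, the $q_m$ freely generate $\Lambda[c_1,c_2,\dots]$. So $\theta$ takes
free generators to free generators of $\mathcal C^+$, which recovers the
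isomorphism of \cite{A}.

\end{document}
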